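\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\S}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}

\title{Optimal Pairwise Deliberation on Median Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential deliberation, random pairs of agents take turns revising a draft decision by Nash bargaining. Fain, Goel, Munagala and Sakshuwong proved that on median graphs its Distortion tends to at most $1.208$, and gave a lower bound of $9/8$ for a class of mechanisms containing it. We show that both constants can be passed by keeping several drafts and letting a pair bargain over the differences between two of them. The designer still needs no knowledge of the decision space, and truthful play is still an equilibrium. Two drafts give Distortion $1.145$ in the limit. About $\sqrt T/2$ drafts give Distortion $1+2/\sqrt T$ after $T$ rounds, and this rate is optimal. A second protocol finds the exact social optimum of any $n$ agents in $n^3$ rounds. We also show that the original bargaining step cannot do this: among all protocols built from that step, even ones that know the instance, the optimal Distortion is exactly $(1+\sqrt2)/2$, and we determine it for every finite number of rounds. Finally, we obtain Distortion tending to $1$ for decisions made up of multi-valued issues, and show that this is impossible in general metrics.
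\end{abstract}

\section{Introduction}

A town is writing a plan for its waterfront. There are too many possible plans to put on a ballot, and nobody has a list of them. The clerk can, however, hand the current draft to two residents and ask them to agree on a revision. The trouble is that any two residents who share an unpopular view can overwrite what everyone before them has settled. Suppose instead that the clerk keeps a few drafts, hands out two at a time, and asks the residents only to settle the points on which these differ. An unpopular clause now spreads only if another draft already contains it. Conference committees in legislatures work under a similar rule. We show that this rule removes the constant-factor loss of pairwise deliberation.

\paragraph{Summary of Contributions.}
\begin{itemize}
\item A pairwise protocol whose Distortion on median graphs tends to $1$ at the optimal rate. It contains sequential deliberation as the case of one draft.
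\item The exact optimal Distortion of protocols that use only the original bargaining step. This shows that a change to the step is necessary for any improvement on $(1+\sqrt2)/2$.
\end{itemize}

\subsection{Background: Sequential Deliberation}
Fain, Goel, Munagala and Sakshuwong~\cite{FGMS} introduced sequential deliberation for a designer who does not know the space of alternatives. In every round two random agents bargain, with the previous outcome as the disagreement alternative. The main theorem of~\cite{FGMS} bounds the Distortion on median graphs by $1.208+6/2^T$ after $T$ rounds, where $1.208$ is $(1+\sqrt2)/2$ rounded up. The same paper shows that a mechanism whose output lies on a shortest path between two bliss points has Distortion at least $9/8$ \cite[Lemma~5]{FGMS}. This leaves two questions. Where between these constants does the truth lie? And must a protocol for pairs, run by an uninformed designer, lose a constant factor at all?

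\subsection{Deliberation over Competing Drafts}
In a \emph{round}, two agents $u,v$, possibly equal, receive a disagreement alternative $a$ and an \emph{agenda}, the set from which they may choose. An \emph{open} agenda is the whole space, as in~\cite{FGMS}. The agenda given by a \emph{rival} draft $b$ is the set of compromises between $a$ and $b$. Rival agendas are our one addition to the model. Figure~\ref{fig:pool} gives our main protocol, in which the designer only stores drafts and draws lots.

\begin{figure}[htbp]
\centering
\fbox{\parbox{0.95\linewidth}{
\begin{enumerate}
\item Let the drafts $a_1,\dots,a_m$ be the bliss points of $m$ random agents.
\item Repeat $T$ times:
\begin{enumerate}
\item Draw two agents $u,v$ and two indices $i,j\in\{1,\dots,m\}$.
\item The agents bargain with disagreement alternative $a_i$. The agenda is open if $j=i$, and is given by the rival $a_j$ otherwise.
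\item Their outcome replaces $a_i$.
\end{enumerate}
\item Output $a_1$.
\end{enumerate}}}
\caption{Pooled deliberation. All draws are uniform and independent. With $m=1$ this is sequential deliberation, started at a random agent's bliss point.}
\label{fig:pool}
\end{figure}

\subsection{Analytical Model}
Apart from agendas, the model is that of~\cite{FGMS}.

\paragraph{Median Graphs.} The alternatives form a finite metric space $(\S,d)$. The compromises between $a$ and $b$ are the points of
\[I(a,b)=\{o\in\S: d(a,o)+d(o,b)=d(a,b)\}.\]
Until Section~\ref{sec:beyond}, $\S$ is a median graph: for all $a,b,c$, the sets $I(a,b)$, $I(b,c)$, $I(a,c)$ have exactly one common vertex $M(a,b,c)$. There are $N$ agents. Agent $u$ has a bliss point $p_u\in\S$ and incurs cost $d(p_u,o)$ from an outcome $o$.

\paragraph{Nash Bargaining.} The gain of $u$ from $o$ is $d(p_u,a)-d(p_u,o)$. Among the points of the agenda at which both gains are nonnegative, the pair maximizes the product of the gains~\cite{Nash}. Ties go to the point closest to $a$.

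\paragraph{Protocols and Distortion.} A \emph{protocol} is a finite sequence of rounds, possibly adaptive and randomized, in which every disagreement alternative, every rival, and the output is a bliss point or the outcome of an earlier round. The social cost is $SC(o)=\sum_u d(p_u,o)$. The Distortion on an instance is the expected social cost of the output divided by $\min_o SC(o)$. The Distortion of a protocol is the supremum over instances.

\subsection{Our Results}
\paragraph{Bounding Distortion.} Theorem~\ref{thm:main} bounds the Distortion of pooled deliberation by
\[1+\frac1{2m}+\frac{(2\ln2)\,m}{T+1},\]
whatever the graph and the population. A suitable $m$ gives $1+2/\sqrt T$. One more round with an open agenda gives $9/8+1/\sqrt T$ inside the class covered by the $9/8$ lower bound (Corollary~\ref{cor:98}). Theorem~\ref{thm:exact} gives a protocol that finds the exact optimum of any $n$ agents in $n^3$ rounds.

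\paragraph{Lower Bounds.} No mechanism that samples as many agents as pooled deliberation does can beat $1+1/(7\sqrt T)$. For odd $n$, our exact protocol is optimal among all mechanisms that sample $n$ agents (Theorem~\ref{thm:sample}). If all agendas are open, sequential deliberation is optimal for every $T$ (Theorem~\ref{thm:open}). For such protocols this raises the lower bound from $9/8$ to $(1+\sqrt2)/2$, and replaces the upper bound of~\cite{FGMS} by an exact formula.

\paragraph{Properties and Other Spaces.} Truthful play is a subgame perfect equilibrium of both our protocols (Section~\ref{sec:prop}). Distortion tending to $1$ is also attainable on products of complete graphs, while in general metrics the optimum is $2$ (Section~\ref{sec:beyond}).

\subsection{Related Work}
The closest work is~\cite{FGMS}. From it we take the coordinate-by-coordinate analysis, the idea of a lower-bound instance with independent bits, and the metric in Theorem~\ref{thm:metric}. We know of no later improvement of its constant for pairs and an uninformed designer. Tu and Goel~\cite{TG} let agents on a line be anchored to the current draft, and find that the worst-case Distortion stays at $(1+\sqrt2)/2$. Goyal et al.~\cite{GSSG} study one round of bargaining over budgets.

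Distortion near $1$ is known when more information is available. A designer who knows the space can compute the optimum of a sample~\cite{AFP,CMP}. Goel and Lee~\cite{GL} reach $1+O(\sqrt{\log N/N})$ on median graphs with $O(N\log^2N)$ meetings of three. In their model the alternatives are the participants themselves, who must know one another's positions. They also prove a $9/8$ lower bound for pairs whose decision depends only on the pair's own opinions. Our pairs see two drafts as well, so that bound does not apply.

In each coordinate our pool is a Moran process with selection and mutation~\cite{Moran}. Brandl and Brandt~\cite{BB} use a related urn, in which a voter chooses between two whole alternatives, to approximate maximal lotteries. Our agents recombine the two alternatives, which is why the pool size does not depend on the size of the space. Building a majority from three-input majorities is classical~\cite{ACW,KP}. We need one input of every gate to be an agent, and use a recursion in the spirit of the Boyer--Moore vote count~\cite{BM}. The merging of variables in Lemma~\ref{lem:list} follows the bookkeeping used for finding a majority by comparisons~\cite{SW}.

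\section{Median Graphs and Bargaining over an Agenda}

Every median graph embeds isometrically in a hypercube, and under the embedding $M$ is the coordinatewise majority (\cite{Knuth}; \cite[Lemma~2]{FGMS}). We identify $\S$ with its image and write $a[k]$ for coordinate $k$ of $a$. Then $I(a,b)$ consists of the vertices that agree with $a$ and $b$ wherever these two agree. The open case of the next lemma is \cite[Lemma~1]{FGMS}.

\begin{lemma}\label{lem:round}
Let $C$ be the set of coordinates $k$ such that $p_u[k]=p_v[k]\ne a[k]$ and, if there is a rival $b$, also $b[k]\neq a[k]$. The outcome of the round is $a$ with the coordinates in $C$ flipped. It equals $M(p_u,p_v,a)$ for an open agenda and $M(a,b,M(p_u,p_v,a))$ for a rival $b$.
\end{lemma}
\begin{proof}
Flipping $C$ gives the stated median expression, so it gives a vertex of the agenda. Both agents gain $|C|$ there. Take any point of the agenda with nonnegative gains, and let $F$ be the set of coordinates where it differs from $a$. A coordinate of $F$ adds $2$ to the sum of the two gains if it lies in $C$, and at most $0$ otherwise. So the product of the gains is at most $|F\cap C|^2$. Hence flipping $C$ is optimal, and every optimal point has $F\supseteq C$.
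\end{proof}

In a given coordinate, label the bits so that the fraction $f$ of agents holding $1$ is at most $1/2$. Throughout, put
\[g=1-f,\qquad \delta=g-f=g^2-f^2,\qquad r=f/g.\]
Every alternative costs at least $f$ per agent in this coordinate. An output whose bit is $1$ with probability $q$ costs $f+\delta q$. If $f=0$, no protocol ever produces a $1$, so we ignore such coordinates. Summing over coordinates,
\begin{equation}\label{eq:coord}
\text{Distortion}\ \le\ 1+\max_{\text{coordinates}}\frac{\delta q}{f},
\end{equation}
with equality when the graph is a single edge.

\section{The Efficiency of Pooled Deliberation}

\subsection{Upper Bounding Distortion}

\begin{theorem}\label{thm:main}
On any median graph, pooled deliberation with $m$ drafts and $T$ rounds has Distortion at most
\[1+\frac1{2m}+\frac{(2\ln2)\,m}{T+1}.\]
For $T\ge1$ and $m=\lceil\sqrt T/2\rceil$, this is at most $1+2/\sqrt T$. For fixed $m$, the limiting Distortion as $T\to\infty$ has supremum over instances equal to
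\[\Delta_m=1+\max_{0\le r\le1}\frac{(1-r)\sum_{x=1}^m x\,r^{2x-1}}{m\sum_{x=0}^m r^{2x}}.\]
In particular $\Delta_1=(1+\sqrt2)/2$ and $\Delta_2\le1+1/(4\sqrt3)<1.145$.
\end{theorem}

Fix a coordinate, and let $X_t$ be the number of drafts holding $1$ after $t$ rounds. Then $X_0\sim\Bin(m,f)$, and by symmetry among the drafts $q=\E X_T/m$. By Lemma~\ref{lem:round}, draft $i$ changes from $0$ to $1$ exactly when both agents hold $1$ and either $j=i$ or draft $j$ holds $1$. Changes from $1$ to $0$ are symmetric. So $X_t$ is a birth and death chain with
\begin{equation}\label{eq:chain}
\Pr[x\to x+1]=f^2c_x,\qquad \Pr[x+1\to x]=g^2c_x,\qquad c_x=\frac{(x+1)(m-x)}{m^2}\le1 .
\end{equation}
We will bound the time average of $\E X_t$ with a potential function. The next lemma transfers such a bound to the last round.

\begin{lemma}\label{lem:mono}
$\E X_t$ is nonincreasing in $t$.
\end{lemma}
\begin{proof}
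Let $\mu_t$ be the law of $X_t$. For $0\le x<m$, let $J_t(x)=c_x\bigl(f^2\mu_t(x)-g^2\mu_t(x+1)\bigr)$ be the net flow from $x$ to $x+1$, and put $J_t(-1)=J_t(m)=0$. Then
\[\mu_{t+1}(x)=\mu_t(x)+J_t(x-1)-J_t(x),\qquad \E X_{t+1}-\E X_t=\sum_xJ_t(x).\]
Write $J_t(x)=r^xK_t(x)$. Since $f^2/r=g^2r=fg$, for $0\le x<m$ we get
\begin{equation}\label{eq:K}
K_{t+1}(x)=\bigl(1-c_x(f^2+g^2)\bigr)K_t(x)+c_xfg\bigl(K_t(x-1)+K_t(x+1)\bigr).
\end{equation}
All coefficients are nonnegative. Let $x'=m-1-x$. As $c_{x'}=c_x$, both $P_t(x)=K_t(x)+K_t(x')$ and $Q_t(x)=K_t(x)-K_t(x')$ also satisfy~\eqref{eq:K}, with zero boundary values.

We claim that $P_t(x)\le0$ for all $x$, and that $Q_t(x)\le0$ for $x\le x'$. The binomial law gives
\[K_0(x)=\frac{fg^m}{m}\binom{m-1}{x}\bigl(f(x+1)-g(x'+1)\bigr).\]
So $P_0(x)$ and $Q_0(x)$ are positive multiples of $-\delta(m+1)$ and $x-x'$ respectively, and the claim holds for $t=0$. For $P$ it then follows by induction from~\eqref{eq:K}. For $Q$, note that $Q_t(x)=0$ if $x=x'$. If $x<x'$, every value of $Q_t$ on the right of~\eqref{eq:K} is nonpositive by induction, except possibly when $x+1=x'$. In that case $Q_t(x+1)=-Q_t(x)$, and the combined coefficient of $Q_t(x)$ is $1-c_x(f^2+g^2+fg)\ge0$. This proves the claim.

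Finally, for $x\le x'$ we have $r^x\ge r^{x'}$, so
\[2\bigl(J_t(x)+J_t(x')\bigr)=(r^x+r^{x'})P_t(x)+(r^x-r^{x'})Q_t(x)\le0.\]
Hence $\sum_xJ_t(x)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_n$ be the $n$th harmonic number, with $H_0=0$, and put $V(x)=H_m-H_{m-x}\ge0$. Then $V(x+1)-V(x)=1/(m-x)$. By~\eqref{eq:chain},
\[m^2\,\E\bigl[V(X_{t+1})-V(X_t)\mid X_t=x\bigr]=f^2(x+1)\mathbf 1_{x<m}-g^2x\ \le\ f^2-\delta x .\]
Summing over $t=0,\dots,T$ and using Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:drift}
\delta\,\E X_T\le f^2+\frac{m^2\,\E V(X_0)}{T+1}.
\end{equation}
The derivative of $\E V(\Bin(m,f))$ with respect to $f$ is
\[m\,\E\frac1{m-\Bin(m-1,f)}=m\,\E\frac1{1+\Bin(m-1,g)}=\frac{1-f^m}{1-f}.\]
Therefore, for all $f\in[0,1]$,
\begin{equation}\label{eq:V0}
\E V(\Bin(m,f))=\sum_{\ell=1}^m\frac{f^\ell}{\ell}.
\end{equation}
For $f\le1/2$ this is at most $-\ln(1-f)\le(2\ln2)f$. Dividing~\eqref{eq:drift} by $mf$, we obtain
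\[\frac{\delta q}{f}\le\frac fm+\frac{(2\ln2)\,m}{T+1},\]
and~\eqref{eq:coord} gives the first bound. If $m=\lceil\sqrt T/2\rceil$, then $y=m/\sqrt T$ lies in $[1/2,1]$. On this interval $1/(2y)+(2\ln2)y<2$, which gives the second bound.

\paragraph{The limit.} The chain~\eqref{eq:chain} is irreducible and aperiodic. By detailed balance its stationary law is proportional to $r^{2x}$. Since $\delta/f=(1-r)/r$, the formula for $\Delta_m$ follows from~\eqref{eq:coord} and its equality case. For $m=1$ we maximize $r(1-r)/(1+r^2)$, at $r=\sqrt2-1$. For $m=2$, put $y=1+2r^2$. Then
\[\frac{r(1-r)}2\cdot\frac{1+2r^2}{1+r^2+r^4}\le\frac18\cdot\frac{4y}{y^2+3}\le\frac1{4\sqrt3}.\qedhere\]
\end{proof}

One may want the final decision to be one that some pair reached with an open agenda. The $9/8$ bound of~\cite{FGMS} then applies, and we can match it.

\begin{corollary}\label{cor:98}
Run pooled deliberation with $m=\lceil\sqrt T/2\rceil$. Then let a new random pair bargain with an open agenda and disagreement alternative $a_1$. The outcome lies on a shortest path between their bliss points and has Distortion at most $9/8+1/\sqrt T$.
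\end{corollary}
\begin{proof}
The outcome is $M(p_u,p_v,a_1)$. Its bit is $1$ with probability $f^2+2fgq$, where $\delta q/f\le2/\sqrt T$. Apply~\eqref{eq:coord}, using $\delta f\le1/8$ and $2fg\le1/2$.
\end{proof}

\subsection{Reaching the Optimum}
If agents may be consulted repeatedly, the error can be removed altogether.

\begin{theorem}\label{thm:exact}
For every odd $n$ there is a fixed schedule of at most $n^3$ rounds which, for any $n$ agents on any median graph, outputs the coordinatewise majority of their bliss points. This is the unique minimizer of their total cost. In particular, some protocol has Distortion exactly $1$ and uses at most $N^3$ rounds.
\end{theorem}
\begin{proof}
Write the coordinates as $\pm1$, and let the bliss points be $p_1,\dots,p_n$. By Lemma~\ref{lem:round}, a round with $u=v=j$, disagreement alternative $a$ and rival $b$ returns $M(a,b,p_j)$.

For odd $i$, let $Z_i=\operatorname{sign}(p_1+\dots+p_i)$, taken coordinatewise. We have $Z_1=p_1$. Suppose $Z_1,Z_3,\dots,Z_{i-2}$ have been produced. For $0\le j<i$ and $w\ge0$ with $j+w$ odd, let
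\[G(j,w)=\operatorname{sign}(wp_i+p_1+\dots+p_j).\]
If $w>j$ then $G(j,w)=p_i$, and if $w=0$ then $G(j,w)=Z_j$. In the remaining cases $1\le w<j$, and we claim that
\[G(j,w)=M\bigl(G(j-1,w-1),\,G(j-1,w+1),\,p_j\bigr).\]
In a given coordinate, $s=wp_i+p_1+\dots+p_{j-1}$ is even. The first two arguments are the signs of $s-p_i$ and $s+p_i$, and the left side is the sign of $s+p_j$. If $s\neq0$, all three equal the sign of $s$. If $s=0$, the first two arguments differ, and both sides equal $p_j$. This proves the claim.

So, in order of increasing $j$, each remaining entry is the outcome of one round. Fewer than $i^2$ rounds produce $G(i-1,1)=Z_i$, and at most $n^3$ rounds produce $Z_n$.

For the last statement, use all agents if $N$ is odd, and all but one if $N$ is even. A strict majority of $N-1$ agents is at least half of $N$, so the output is optimal in every coordinate.
\end{proof}

\subsection{Lower Bounds on Distortion}
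We first bound what can be learned from a sample.

\begin{theorem}\label{thm:sample}
A mechanism that knows the graph, but sees only the bliss points of $n$ independent uniformly random agents, has Distortion at least $1+1/(4\sqrt n)$. For odd $n$, the least Distortion of such a mechanism is
\[1+\sup_{0<f\le1/2}\frac{\delta}{f}\Pr[\Bin(n,f)>n/2],\]
and it is attained by applying Theorem~\ref{thm:exact} to the sample.
\end{theorem}
\begin{proof}
Attainment follows from~\eqref{eq:coord}. For the lower bounds we use the standard two-point argument. Take a single edge and two populations, with fractions $f$ and $g$ at the vertex $1$. Let $\nu,\nu'$ be the two laws of the sample. The two probabilities of choosing the minority vertex sum to at least $\sum_y\min(\nu(y),\nu'(y))$. So one of them, $q$, is at least half this sum, and on that population the Distortion is $1+\delta q/f$.

For odd $n$, half the sum is $\Pr[\Bin(n,f)>n/2]$. For every $n$, Cauchy--Schwarz bounds the total variation distance of $\nu$ and $\nu'$ by
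\[\Bigl(1-\bigl(\textstyle\sum_y\sqrt{\nu(y)\nu'(y)}\bigr)^2\Bigr)^{1/2}=\bigl(1-(1-\delta^2)^n\bigr)^{1/2}\le\delta\sqrt n .\]
Hence $\delta q/f\ge\delta(1-\delta\sqrt n)$. Let $\delta$ tend to $1/(2\sqrt n)$ through rational values.
\end{proof}

Pooled deliberation with $m=\lceil\sqrt T/2\rceil$ samples $2T+m\le3T$ agents. No mechanism with that many samples beats $1+1/(7\sqrt T)$, so the rate in Theorem~\ref{thm:main} is optimal.

We next show that rival agendas cannot be dispensed with. The protocols in the following theorem may know the whole instance, choose and reuse agents at will, return to any earlier outcome, and select the best outcome at the end.

\begin{theorem}\label{thm:open}
Let $T\ge1$. Among protocols with at most $T$ rounds, all with open agendas, the least possible Distortion on median graphs is
\[D_T=\max_{0\le\delta\le1}\ \frac{1+\delta}{1+\delta^2}\left(1+\delta^2\Bigl(\frac{1-\delta^2}2\Bigr)^{T}\right).\]
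It is attained by Figure~\ref{fig:pool} with $m=1$, and
\[\frac{1+\sqrt2}2\ \le\ D_T\ \le\ \frac{1+\sqrt2}2\Bigl(1+\frac1{eT\,2^T}\Bigr).\]
With no limit on the number of rounds, the Distortion is still at least $(1+\sqrt2)/2$.
\end{theorem}

Fix $0<f<1/2$. For $m=1$, the probability that the draft holds $1$ after $T$ rounds satisfies $q_0=f$ and $q_T=f^2+2fg\,q_{T-1}$. Thus
\begin{equation}\label{eq:qT}
q_T=\frac{f^2+(2fg)^Tfg\delta}{f^2+g^2},
\end{equation}
which decreases strictly to $q_\infty=f^2/(f^2+g^2)$. The main task is to show that reusing agents cannot lower this probability. Reuse could conceivably help, because a disagreement between two agents carries information about each of them.

Define $\beta>0$ by $e^{2\beta}=g/f$. Write $\sh x$, $\ch x$, $\tah x$ for $\sinh\beta x$, $\cosh\beta x$, $\tanh\beta x$. A random sign $Y\in\{\pm1\}$ has \emph{field} $y$ if $\Pr[Y=\pm1]$ is proportional to $e^{\pm\beta y}$, so that $\E Y=\tah y$. A sign of field $1$ equals $-1$ with probability $f$. Define $\kappa_T$ by $\tah\kappa_T=1-2q_T$. Since $\tah 2=1-2q_\infty$, we have $1=\kappa_0<\kappa_1<\dots<2$.

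Given signs $Y_1,\dots,Y_n$, a \emph{literal} is one of the $\pm Y_i$. A \emph{list of length $T$} is a sequence of $T$ pairs of literals, followed by a default literal. Its value is the common value of the first pair that agrees, or the default if no pair agrees.

\begin{lemma}\label{lem:list}
Let $Y_1,\dots,Y_n$ be independent signs with integer fields $y_1,\dots,y_n$, and let $\sigma=\sum_i(|y_i|-1)^+$. The value $h$ of any list of length $T$ satisfies $\E h\le\tah(\sigma+\kappa_T)$.
\end{lemma}
\begin{proof}
We use induction on $T$. Every literal has field at most $\sigma+1$, which settles $T=0$.

Let $T\ge1$. Put $\kappa=\kappa_T$, $\kappa'=\kappa_{T-1}$ and $s=\kappa-\kappa'\in(0,1)$. Since $\ch2=(f^2+g^2)/(2fg)$, the recursion for $q_T$ reads $(\ch 2)(\tah2-\tah\kappa)=\tah\kappa-\tah\kappa'$. By the identity $\tah x-\tah y=\sh(x-y)/(\ch x\ch y)$, this is
\begin{equation}\label{eq:kappa}
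\sh(2-\kappa)=\frac{\sh s}{\ch\kappa'}.
\end{equation}

Let $(L,L')$ be the first pair. If $L'=L$, then $h=L$ and we are done. If $L'=-L$, delete the pair and use induction. Otherwise $L$ and $L'$ are independent, with fields $y$ and $z$, say. They agree and disagree with probabilities in the ratio $\ch(y+z):\ch(y-z)$.

Given agreement, $h$ has field $y+z$. Given disagreement, $L$ has field $y-z$ and is independent of the signs other than $L'$. Substituting $-L$ for $L'$ everywhere then leaves a list of length $T-1$, for which $\sigma$ is replaced by
\[\sigma'=\sigma-(|y|-1)^+-(|z|-1)^++(|y-z|-1)^+.\]
Put $\lambda=\sigma+\kappa$ and $\lambda'=\sigma'+\kappa'$. By induction, it suffices to show that
\[\ch(y+z)\bigl(\tah(y+z)-\tah\lambda\bigr)+\ch(y-z)\bigl(\tah\lambda'-\tah\lambda\bigr)\le0.\]
After multiplication by $\ch\lambda$, this becomes $A+B\le0$, where
\[A=\sh(y+z-\lambda),\qquad B=\frac{\ch(y-z)}{\ch\lambda'}\,\sh(\lambda'-\lambda).\]

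\emph{Case 1: $yz<0$.} Then $\sigma'=\sigma+1$, so $\lambda'-\lambda=1-s$. Also $|y-z|=|y|+|z|\le\sigma+2\le\lambda'$. Hence $B\le\sh1$. Moreover $y+z\le\max(y,z)-1\le\sigma$, so $A\le-\sh1$.

\emph{Case 2: $yz\ge0$ and $y+z\le\sigma+1$.} Then $A\le0$. Since $yz\ge0$, we have $\sigma'\le\sigma$, so $B\le0$.

\emph{Case 3: $yz\ge0$ and $y+z\ge\sigma+2$.} This forces $y,z\ge1$ and $y+z=\sigma+2$. With $w=|y-z|$, we have $w\le\sigma$ and $\sigma'=(w-1)^+$. By~\eqref{eq:kappa}, $A=\sh s/\ch\kappa'$. If $w=0$, then $\lambda'=\kappa'$ and $\lambda-\lambda'\ge s$, so $B\le-A$. If $w\ge1$, then $\lambda-\lambda'\ge1+s\ge2s$. Therefore
\[\sh(\lambda-\lambda')\ge2\sh s,\qquad \ch\lambda'\le\ch(w+\kappa')\le2\ch w\,\ch\kappa',\]
and again $B\le-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Substitute $f=(1-\delta)/2$ in~\eqref{eq:qT}. Then $1+\delta q_T/f$ is the expression maximized in $D_T$, so by~\eqref{eq:coord} the protocol with $m=1$ has Distortion at most $D_T$. The two bounds on $D_T$ follow from $\max_\delta(1+\delta)/(1+\delta^2)=(1+\sqrt2)/2$ and $\delta^2(1-\delta^2)^T\le1/(eT)$.

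For the lower bound, let $f=\ell/R<1/2$ for positive integers $\ell,R$. Take $N$ agents on the hypercube whose coordinates are indexed by $\omega\in\{1,\dots,R\}^N$, and set $p_u[\omega]=1$ exactly when $\omega_u\le\ell$. For a uniformly random $\omega$, the bits $x_u=p_u[\omega]$ are independent, and each is $1$ with probability $f$.

Let $o$ be any alternative that the protocol can output. Trace back from $o$ through disagreement alternatives until a bliss point is reached. This passes through at most $T$ rounds. By Lemma~\ref{lem:round}, $o[\omega]$ is the common bit of the latest of these pairs that agrees, or the bit of that bliss point if none does. So $1-2o[\omega]$ is the value of a list of length at most $T$ in the signs $1-2x_u$. These all have field $1$. Lemma~\ref{lem:list} with $\sigma=0$ gives $\Pr[o[\omega]=1]\ge q_T$.

Let $\bar x$ be the average of the $x_u$. The cost of $o$, per agent and per coordinate, is
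\[\E\bigl[\bar x+o[\omega](1-2\bar x)\bigr]\ \ge\ f+\delta q_T-2\,\E|\bar x-f|\ \ge\ f+\delta q_T-\frac1{\sqrt N}.\]
The all-zero vertex has cost $f$. So every possible output has Distortion at least $1+\delta q_T/f-1/(f\sqrt N)$. Let $N\to\infty$ and take the supremum over $f$ to get $D_T$. The instance does not depend on $T$, and $q_T\ge q_\infty$ for all $T$. This proves the last statement.
\end{proof}

\section{Properties of the Protocols}\label{sec:prop}

\paragraph{Truthfulness.} As in~\cite{FGMS}, consider the extensive form game in which an agent may report any vertex whenever her bliss point is needed. Rounds are resolved by applying Lemma~\ref{lem:round} to the reports. Each agent minimizes her expected distance to the output.

\begin{theorem}
For pooled deliberation and for the protocol of Theorem~\ref{thm:exact}, truthful reporting is a subgame perfect Nash equilibrium.
\end{theorem}
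\begin{proof}
Fix a subgame and an agent $u$, and suppose the others report truthfully. The random draws do not depend on the reports, so we may condition on all of them. Each coordinate of the output is then a composition of majorities, and hence a nondecreasing function of the bits that $u$ reports in that coordinate. Always reporting $p_u[k]$ therefore brings coordinate $k$ of the output as close to $p_u[k]$ as any sequence of reports can. Truthful reporting does this for all $k$ at once.
\end{proof}

\paragraph{Pareto-Efficiency.} The output of Theorem~\ref{thm:exact} uniquely minimizes the total cost of its participants, so it is ex-post Pareto-efficient. Sequential deliberation also has this property~\cite[Theorem~3]{FGMS}. We do not claim it for pooled deliberation with $m\ge2$.

\section{Beyond Median Graphs}\label{sec:beyond}

Suppose a decision consists of several issues, each with any finite number of options, and $d$ counts the issues on which two decisions differ. Call a set $\S$ of decisions \emph{amendable} if, for all $a,b,p\in\S$, it contains the decision that equals $b[k]$ where $b[k]=p[k]$, and equals $a[k]$ elsewhere. Median graphs and all products of complete graphs are amendable; this closure property comes from the theory of quasi-median graphs~\cite{BMW}. One issue with many options corresponds to the budgeting example of~\cite[Appendix~B]{FGMS}, where sequential deliberation is shown to have Distortion at most $4/3$.

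\begin{theorem}
On an amendable set, run Figure~\ref{fig:pool} with $v=u$ in every round, for a number of rounds drawn uniformly from $\{0,\dots,T\}$. The Distortion is at most $1+1/m+mH_m/(T+1)$. For a suitable $m$ this is $1+O(\sqrt{\log T/T})$.
\end{theorem}
\begin{proof}
With an open agenda the outcome is $p_u$. With a rival $b$, every point of the agenda takes the value $a[k]$ or $b[k]$ on each issue $k$. The agent's best such choice, with ties broken toward $a$, takes $b[k]$ exactly where $b[k]=p_u[k]$. This choice lies in $\S$, so it is the outcome.

Fix an issue. Let $f_s$ be the fraction of agents who want option $s$, and let $*$ be a most popular option. Every decision costs at least $1-f_*$ per agent on this issue. Let $X_s$ be the number of drafts with option $s$. A uniformly random draft costs $1-f_*+W/m$, where $W=\sum_s(f_*-f_s)X_s$.

In one round, some draft changes from $s'$ to $s\neq s'$ with probability $f_sX_{s'}(X_s+1)/m^2$. So the expected change in $V(m-X_*)=H_m-H_{X_*}$, multiplied by $m^2$, is at most
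\[\sum_{s\ne*}f_s(X_s+1)-f_*\sum_{s\neq*}X_s=(1-f_*)-W.\]
By~\eqref{eq:V0}, the initial expectation of this potential is at most $(1-f_*)H_m$. Hence the average of $\E W$ over times $0,\dots,T$ is at most $(1-f_*)\bigl(1+m^2H_m/(T+1)\bigr)$. Divide by $m$ and sum over the issues.
\end{proof}

Some assumption on the space is needed.

\begin{theorem}\label{thm:metric}
Over all finite metric spaces, the least possible Distortion of a protocol is $2$, even with rival agendas.
\end{theorem}
\begin{proof}
By the triangle inequality, the bliss point of a random agent has Distortion at most $2$. For the lower bound we use the weighted graph of~\cite[Theorem~5]{FGMS}. A center $c$ is joined to $N$ distinct bliss points by edges of length $1$. For each pair $u\ne v$, a further vertex $w_{uv}$ is joined to $p_u$ and $p_v$ by edges of length $1-\epsilon$.

No shortest path has $c$ as an interior vertex, since $p_u,w_{uv},p_v$ is shorter than $p_u,c,p_v$. So $c\notin I(a,b)$ whenever $a,b\neq c$. An open agenda never yields $c$ either, because both agents strictly prefer $w_{uv}$, or $p_u$ if $u=v$. By induction, no protocol reaches $c$. Now $SC(c)=N$, while every other vertex has social cost at least $(N-2)(2-2\epsilon)$. Let $N\to\infty$ and $\epsilon\to0$.
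\end{proof}

\section{Open Questions}
We have determined the optimal Distortion on median graphs exactly for $T$ open rounds, and exactly for an odd number of sampled agents. For $T$ rounds with rival agendas and random agents, we have determined it only up to the constant in front of $1/\sqrt T$. What is that constant? Can the rate be achieved together with ex-post Pareto-efficiency, and can the $n^3$ rounds of Theorem~\ref{thm:exact} be reduced to nearly linear? It also remains open what pairs can achieve in Euclidean spaces, and for budgets with arbitrary bliss points~\cite{GSSG}.

\end{document}
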